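\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\newcounter{req}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jr}{\langle \rho\rangle}

\title[Universal angular distribution of three particles]{A short proof of the universal angular distribution of three particles near zero energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let three particles in $\mathbb{R}^3$ interact so that one pair has a zero energy resonance, the other two pairs have none, and no pair is bound. Gridnev proved that every totally spreading sequence of bound states with energies tending to zero approaches in norm an explicit function, and that its angular probability distribution has a limit independent of the interactions. We give a short self--contained proof of both statements, under slightly weaker conditions on the potentials. The energy identity with a linear weight bounds the non--resonant interaction terms, and one two--particle resolvent estimate then determines the wave function. Faddeev equations, expansions of the Birman--Schwinger operator and the no--clustering theorem are not used.
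\end{abstract}

\section{Introduction}\label{sec:1}

After the center of mass is separated, three particles in $\mathbb{R}^3$ are described by the operator
\begin{equation}\label{hami}
 H(\lambda) = H_0 + v_{12} + \lambda (v_{13} + v_{23}) , \qquad H_0 = -\Delta_x - \Delta_y ,
\end{equation}
where $x,y \in \mathbb{R}^3$ are Jacobi coordinates and $\lambda>0$. We assume that no pair of particles is bound; the precise requirements are given in Sec.~\ref{sec:3}. Let $\psi_n$ be normalized eigenfunctions of $H(\lambda_n)$ with energies $E_n=-k_n^2<0$, where $k_n > 0$, $k_n \to 0$ and $\lambda_n \to \lambda_{cr}$. With $\rho := (|x|^2+|y|^2)^{1/2}$, the sequence $\psi_n$ is said to \textit{totally spread} if
\begin{equation}\label{spread}
 \int_{\rho \leq R} |\psi_n|^2 \, d^3x \, d^3y \to 0 \qquad \textrm{for every } R>0 .
\end{equation}
Gridnev showed that spreading requires a zero energy resonance in some pair \cite{g1,g2}, and that for non--positive potentials with the pair $\{1,2\}$ resonant the ground states do totally spread \cite{g1}.

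The shape of the triangle formed by the particles, together with its orientation, is recorded by $\theta := \arctan(|y|/|x|)$ and the unit vectors $\hat x, \hat y$. In the state $\psi_n$ these variables have the probability density
\begin{equation}\label{dn}
 \mathcal{D}_n (\theta , \hat x , \hat y) := \cos^2 \theta \sin^2 \theta \int_0^\infty |\psi_n|^2 \rho^5 \, d\rho
\end{equation}
with respect to $d\theta \, d\Omega_x \, d\Omega_y$. The main result of \cite{g3} is an asymptotic formula for any totally spreading $\psi_n$, ground states or not, when $\{1,2\}$ is the only resonant pair. It implies that
\begin{equation}\label{dinf}
 \mathcal{D}_n \to \mathcal{D}_\infty := \frac{\sin^2 \theta}{4\pi^3} .
\end{equation}
Here we reprove the formula and (\ref{dinf}), see Theorems~\ref{th:2} and \ref{th:3}.

The proof in \cite{g3} is the only one known to us; the later papers \cite{g4,gb} build on it. It iterates integral equations of Faddeev type, regularizes them with multipliers in momentum space, and passes through eight successive approximations of $\psi_n$. It also relies on the no--clustering theorem of \cite{g2} and on the kernel estimates and Birman--Schwinger expansion of \cite{g1}, which follow the method of \cite{yafaev,sobolev,klaus}.

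Two observations make this apparatus unnecessary. First, the energy identity for $\rho\psi_n$ has the error term $\| \, |\nabla \rho| \, \psi_n\|^2=1$, which is known in advance. Consequently, a crude lower bound on $H(\lambda_n)$ shows that $\rho |v_{i3}|^{1/2}\psi_n$ is bounded in norm. Second, boundedness is enough, and these terms need not be shown to vanish. Indeed, after a Fourier transform in $y$ the error of the leading approximation is dominated by a fixed locally square integrable function of the momentum, whereas spreading drives all the probability to zero momentum.

The individual tools are known. Weighted energy identities are due to Agmon \cite{agmon}. Barth, Bitter and Vugalter \cite{bbv} applied them to eigenfunctions approaching a threshold, normalized by $\|\nabla\psi_n\|=1$. Their argument requires a Hardy inequality with a sufficiently large constant; with the normalization $\|\psi_n\|=1$ we need no control of that constant. The splitting of a function along the resonance in the gradient scalar product belongs to the variational method of Vugalter and Zhislin \cite{vz}, see also \cite{bb,bbv}. From \cite{g3} we retain the partial Fourier transform, the idea of freezing a H\"older continuous amplitude at zero momentum, and the explicit Fourier integral in Lemma~\ref{lem:3}. No result of these papers is assumed. Beyond basic operator theory and Fourier analysis we use only Rellich's theorem and the Hardy and Sobolev inequalities in $\mathbb{R}^3$, namely $\| \, |x|^{-1}u\| \leq 2\|\nabla u\|$ and $\|u\|_6 \leq C\|\nabla u\|$.

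Sec.~\ref{sec:2} contains the two--particle estimate, Sec.~\ref{sec:3} the three--particle theorems, and Sec.~\ref{sec:4} their physical reading. Throughout, $\|\cdot\|$ is the $L^2$ norm, $\jx := (1+|x|^2)^{1/2}$, and $\chi_I$ is the indicator of an interval $I$. For $f \in H^1$ and a Schr\"odinger operator $A$, the expression $(f,Af)$ denotes the quadratic form. Positive constants $c, C$ may change from line to line and depend only on the masses, the potentials and $\lambda_{cr}$.

\section{The Two--Particle Resolvent}\label{sec:2}

In $L^2(\mathbb{R}^3)$ consider
\begin{equation}\label{h}
 h = -\Delta - U(x), \qquad 0 \leq U(x) \leq C\jx^{-4} .
\end{equation}
We suppose that $h$ is at \textit{critical coupling}: $h \geq 0$, but $h - \varepsilon U$ fails to be non--negative for every $\varepsilon>0$.

Let us recall how the resonance function arises. Equip $\dot H^1 := \{u \in L^6 : \nabla u \in L^2\}$ with the scalar product $(\nabla u, \nabla u')$. The form $(u,Uu')$ defines an operator $K \geq 0$ on $\dot H^1$. It is compact, by Rellich's theorem inside a large ball and Hardy's inequality outside. Critical coupling means that $\|K\|=1$. Hence $1$ is an eigenvalue, and its eigenfunctions solve $-\Delta u = Uu$, that is,
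\begin{equation}\label{inteq}
 u(x) = \frac 1{4\pi} \int \frac{U(x')u(x')}{|x-x'|} \, d^3x' .
\end{equation}
If $u$ is a real eigenfunction, then $|u|$ also maximizes the Rayleigh quotient, so both $|u| \pm u$ solve (\ref{inteq}). By (\ref{inteq}) each of them is either zero or strictly positive, so $u$ has a fixed sign. Two such eigenfunctions cannot be orthogonal, because $(\nabla u,\nabla u') = (u,Uu')$. Thus the eigenvalue is simple. Let $\phi>0$ be the eigenfunction with $\int U\phi \, d^3x = 4\pi$. The Cauchy--Schwarz inequality in (\ref{inteq}) gives
\begin{equation}\label{phi}
 \phi(x)^2 \leq C \int \frac{U(x')}{|x-x'|^2} \, d^3x' \leq C \jx^{-2} .
\end{equation}
For $u \in H^1$ the projection onto $\phi$ in $\dot H^1$ is $t\phi$, where $t = (\phi,Uu)/(\phi,U\phi)$. Since $1-K \geq c$ on the orthogonal complement of $\phi$, Hardy's inequality yields
\begin{equation}\label{gap}
 \bigl\| \jx^{-1}(u - t\phi) \bigr\|^2 \leq C (u,hu), \qquad |t| \leq C\|u\| .
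\end{equation}

The low energy behavior of the resolvent is governed by the function
\begin{equation}\label{g}
 g_\kappa(x) := \frac{e^{-\kappa|x|}}{\kappa|x|} , \qquad \|g_\kappa\|^2 = 2\pi\kappa^{-3} .
\end{equation}

\begin{theorem}\label{th:1}
Let $h$ in (\ref{h}) be at critical coupling. For all $\kappa>0$ and all $f$ with $\jx f \in L^2$
\begin{equation}\label{res}
 \left\| (h+\kappa^2)^{-1} f - \frac{(\phi,f)}{4\pi} \, g_\kappa \right\| \leq \frac C\kappa \, \| \jx f\| .
\end{equation}
\end{theorem}

The rank one singularity in (\ref{res}) is classical \cite{klaus,jk}. We need it with the error measured in the unweighted norm, and in this form it has a direct proof.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $\|\jx f\|=1$ and $a := (\phi,f)/4\pi$. By (\ref{phi}) we have $|a| \leq C$ and $\int \jx U\phi \, d^3x < \infty$. Define
\begin{equation}
 w := \kappa^{-1}(-\Delta+\kappa^2)^{-1} U\phi = \frac 1{4\pi} \, g_\kappa * (U\phi) \in H^2 .
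\end{equation}
The function $m(\xi) := \int e^{-i\xi\cdot x} U\phi \, d^3x$ satisfies $|m(\xi)-4\pi| \leq C\min(1,|\xi|)$. Therefore, by Plancherel's theorem,
\begin{equation}\label{wg}
 \|w-g_\kappa\|^2 = \frac 1{(2\pi)^3\kappa^2} \int \frac{|m(\xi)-4\pi|^2}{(|\xi|^2+\kappa^2)^2} \, d^3\xi \leq \frac C{\kappa^2} .
\end{equation}
Next, $(h+\kappa^2)w = Uq$, where by (\ref{inteq})
\begin{equation}
 q(x) := \frac{\phi(x)}{\kappa} - w(x) = \frac 1{4\pi} \int \frac{1-e^{-\kappa|x-x'|}}{\kappa|x-x'|} \, U(x')\phi(x') \, d^3x' .
\end{equation}
Since $0 \leq 1-(1-e^{-s})/s \leq \min(1,s)$ for $s>0$, we have $0 \leq 1-q \leq \min(1, C\kappa\jx)$. Thus $u := (h+\kappa^2)^{-1}f - aw$ solves $(h+\kappa^2)u = F$ with $F := f - aUq$, and
\begin{equation}\label{F}
 \|\jx F\| \leq C , \qquad |(\phi,F)| = |a| \int U\phi \, (1-q) \, d^3x \leq C\kappa .
\end{equation}
Put $Q := (u,hu)+\kappa^2\|u\|^2 = (u,F)$. From (\ref{gap}) and (\ref{F}) we get
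\begin{equation}
 \fl Q \leq |(u-t\phi,F)| + |t| \, |(\phi,F)| \leq C(u,hu)^{1/2} + C\kappa\|u\| \leq CQ^{1/2} .
\end{equation}
Hence $\kappa\|u\| \leq Q^{1/2} \leq C$. Together with (\ref{wg}) this is (\ref{res}).
\end{proof}

\section{The Three--Particle Case}\label{sec:3}

The particles have positions $r_i$ and arbitrary finite masses, and $v_{ij}$ is multiplication by a real function $V_{ij}(r_i-r_j)$. The coordinate $x$ is proportional to $r_2-r_1$, and $y$ to the vector from the center of mass of $\{1,2\}$ to particle $3$. They are scaled so that $H_0$ has the form given in (\ref{hami}). In particular,
\begin{equation}\label{jacobi}
 r_i - r_3 = \alpha_i x + \beta y \quad (i=1,2), \qquad \beta \neq 0 .
\end{equation}
Following \cite{g2}, we say that $H_0+v$ is at critical coupling if it is non--negative, while $H_0+(1+\varepsilon)v$ is not non--negative for any $\varepsilon>0$. Our requirements are these.

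\begin{list}{R\arabic{req}}{\usecounter{req}\setlength{\rightmargin}{\leftmargin}}
\item $V_{13}, V_{23} \in L^1(\mathbb{R}^3) \cap L^2(\mathbb{R}^3)$, and $-C\langle r\rangle^{-4} \leq V_{12}(r) \leq 0$.
\item The functions $\psi_n \in D(H_0)$ are normalized and solve $H(\lambda_n)\psi_n = -k_n^2\psi_n$, where $k_n>0$, $k_n \to 0$ and $\lambda_n \to \lambda_{cr}>0$.
\item $H_0+v_{12}$ is at critical coupling. For $i=1,2$ the operator $H_0+\lambda_{cr}v_{i3}$ is non--negative and not at critical coupling.
\end{list}

These follow from the requirements of \cite{g3}, where in addition $V_{12}$ decays exponentially and $V_{i3}$ has a finite moment of some positive order. By R1 the operator $H(\lambda)$ is self--adjoint on $D(H_0)=H^2(\mathbb{R}^6)$. We write $H_0+v_{12} = h-\Delta_y$, where $h := -\Delta_x+v_{12}$. Since the spectrum of $-\Delta_y$ starts at zero, $h$ satisfies the assumptions of Sec.~\ref{sec:2}.

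By R3 there is $\lambda'>\lambda_{cr}$ with $H_0+\lambda' v_{i3} \geq 0$ for $i=1,2$, and then $H_0+\lambda_n v_{i3} \geq (1-\lambda_n/\lambda')H_0$. After discarding finitely many $n$ we may assume that $k_n<1$ and $\lambda_n \leq (\lambda_{cr}+\lambda')/2$. Then for some $\varepsilon \in (0,1)$ and all $n$
\begin{equation}\label{pairs}
 H_0+v_{12} \geq -\varepsilon\Delta_y , \qquad H_0+\lambda_n v_{i3} \geq -\varepsilon\Delta_y \quad (i=1,2) .
\end{equation}

\begin{theorem}\label{th:2}
Assume R1--3 and let $\psi_n$ totally spread. Then there are $\varphi_n \in [0,2\pi)$ such that $\|\psi_n - e^{i\varphi_n}\Sigma_n\| \to 0$ and $\|\psi_n - e^{i\varphi_n}\Theta_n\| \to 0$, where
\begin{eqnarray}
 \Sigma_n := \frac{\chi_{[1,1/k_n]}(\rho)}{2\pi^{3/2}|\ln k_n|^{1/2}} \, \frac 1{|x|\rho^2} , \label{Sigma}\\
 \Theta_n := \frac{\chi_{[1,\infty)}(\rho)}{2\pi^{3/2}|\ln k_n|^{1/2}} \, \frac{\bigl\{|x|\sin(k_n|y|)+|y|\cos(k_n|y|)\bigr\}e^{-k_n|x|}}{|x|^3|y|+|y|^3|x|} . \label{Theta}
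\end{eqnarray}
\end{theorem}

\begin{remark}
The statement about $\Theta_n$ is Theorem~2 of \cite{g3}. The equivalent form with $\Sigma_n$ is convenient because the radial and angular variables separate in it.
\end{remark}

The angular law, Theorem~3 of \cite{g3}, is an immediate consequence.

\begin{theorem}\label{th:3}
Under the assumptions of Theorem~\ref{th:2}, $\mathcal{D}_n \to \mathcal{D}_\infty$ in $L^1(d\theta \, d\Omega_x \, d\Omega_y)$, and hence in measure.
\end{theorem}

\begin{proof}
We have $|x|=\rho\cos\theta$ and $d^3x \, d^3y = \rho^5\cos^2\theta\sin^2\theta \, d\rho \, d\theta \, d\Omega_x \, d\Omega_y$, so that
\begin{equation}\label{product}
 \Sigma_n^2 \, d^3x \, d^3y = \frac{\chi_{[1,1/k_n]}(\rho) \, d\rho}{\rho \, |\ln k_n|} \; \frac{\sin^2\theta}{4\pi^3} \, d\theta \, d\Omega_x \, d\Omega_y .
\end{equation}
Thus $\|\Sigma_n\|=1$, and the angular distribution of $\Sigma_n$ is exactly $\mathcal{D}_\infty$. By the Cauchy--Schwarz inequality
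\begin{equation}\label{tv}
 \|\mathcal{D}_n-\mathcal{D}_\infty\|_1 \leq \bigl\| \, |\psi_n|^2 - \Sigma_n^2 \bigr\|_1 \leq 2 \|\psi_n - e^{i\varphi_n}\Sigma_n\| ,
\end{equation}
which tends to zero by Theorem~\ref{th:2}.
\end{proof}

We turn to the a priori bounds. Put $W := |v_{13}|+|v_{23}|$. For $V \in L^{3/2}(\mathbb{R}^3)$ and $f \in H^1(\mathbb{R}^6)$, the H\"older and Sobolev inequalities in $y$ at fixed $x$ give, on account of (\ref{jacobi}),
\begin{equation}\label{sob}
 \int |V(r_i-r_3)| \, |f|^2 \, d^3x \, d^3y \leq C\|V\|_{3/2} \|\nabla_y f\|^2 \qquad (i=1,2) .
\end{equation}
By R1 this applies to $V=V_{i3}$.

\begin{lemma}\label{lem:1}
Assume R1--3. For all $n$ and all $f \in H^1(\mathbb{R}^6)$
\begin{equation}\label{coer}
 \|\nabla_y f\|^2 \leq C \bigl\{ (f,H(\lambda_n)f) + C \|\jr^{-1}f\|^2 \bigr\} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ run over the three pairs, let $r_\tau$ be the relative position in the pair $\tau$, and let $\tilde v_\tau$ be the corresponding term of $H(\lambda_n)$, including its coupling constant. The subspaces $\{r_\tau=0\}$ meet the unit sphere of $\mathbb{R}^6$ in disjoint compact sets. Hence there is a partition of unity of Ruelle--Simon type \cite{cfks}: smooth real functions $J_\tau$ with $\sum_\tau J_\tau^2=1$, homogeneous of degree zero for $\rho \geq 1$, and such that $J_\tau=1$ whenever $\rho \geq 1$ and $|r_\tau| \leq c\rho$. The product rule gives
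\begin{equation}\label{ims}
 \fl (f,H(\lambda_n)f) = \sum_\tau \bigl(J_\tau f,(H_0+\tilde v_\tau)J_\tau f\bigr) + \sum_\tau \bigl(f, \bigl[(1-J_\tau^2)\tilde v_\tau - |\nabla J_\tau|^2\bigr] f\bigr) .
\end{equation}
By (\ref{pairs}) the first sum is at least $\varepsilon\sum_\tau\|\nabla_y(J_\tau f)\|^2 \geq \varepsilon\|\nabla_y f\|^2$.

In the second sum, $|\nabla J_\tau|^2$ and $(1-J_{12}^2)|v_{12}|$ are bounded by $C\jr^{-2}$. Write each $V_{i3}$ as a bounded function of compact support plus a remainder that is small in $L^{3/2}$. The first part, multiplied by $1-J_{i3}^2$, is bounded and has compact support in $\mathbb{R}^6$, so it too is bounded by $C\jr^{-2}$. By (\ref{sob}) the splitting can be chosen, independently of $n$, so that the two remainders together contribute at most $(\varepsilon/2)\|\nabla_y f\|^2$ in absolute value. Thus $(f,H(\lambda_n)f) \geq (\varepsilon/2)\|\nabla_y f\|^2 - C\|\jr^{-1}f\|^2$.
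\end{proof}

\begin{lemma}\label{lem:2}
Under the assumptions of Theorem~\ref{th:2}
\begin{equation}\label{apriori}
 \|\nabla_y\psi_n\| \to 0 , \qquad \int \jr^2 \, W |\psi_n|^2 \, d^3x \, d^3y \leq C .
\end{equation}
\end{lemma}

\begin{proof}
Taking $f=\psi_n$ in (\ref{coer}) gives $\|\nabla_y\psi_n\| \leq C\|\jr^{-1}\psi_n\|$, which tends to zero by (\ref{spread}).

For the second claim let $\omega := \min(\jr,L)$ with $L>1$, so that $\omega$ is bounded and $|\nabla\omega| \leq 1$. Pairing the eigenvalue equation with $\omega^2\psi_n$ and taking the real part, we find
\begin{equation}\label{agmon}
 \bigl(\omega\psi_n,H(\lambda_n)\omega\psi_n\bigr) = \bigl\| \, |\nabla\omega| \, \psi_n\bigr\|^2 - k_n^2\|\omega\psi_n\|^2 \leq 1 .
\end{equation}
Also $\|\jr^{-1}\omega\psi_n\| \leq 1$. Hence (\ref{sob}) and (\ref{coer}) yield $\|W^{1/2}\omega\psi_n\| \leq C\|\nabla_y(\omega\psi_n)\| \leq C$, uniformly in $n$ and $L$. Let $L \to \infty$ and use monotone convergence.
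\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Put $s_n := -\lambda_n(v_{13}+v_{23})\psi_n \in L^2(\mathbb{R}^6)$. From now on a hat denotes the unitary Fourier transform in $y$, with dual variable $p$. For almost every $p$ the eigenvalue equation reads
\begin{equation}\label{fibre}
 \hat\psi_n(\cdot,p) = (h+\kappa^2)^{-1}\hat s_n(\cdot,p) , \qquad \kappa := (|p|^2+k_n^2)^{1/2} .
\end{equation}

By R1 and (\ref{jacobi}), $\int W d^3y$ is a finite constant independent of $x$. The Cauchy--Schwarz inequality in $y$ and (\ref{apriori}) therefore give
\begin{equation}\label{s1}
 \fl \sup_p \|\jx \hat s_n(\cdot,p)\|^2 \leq \int \jx^2 \Bigl( \int |s_n| \, d^3y \Bigr)^2 d^3x \leq C \int \jx^2 \, W|\psi_n|^2 \, d^3x \, d^3y \leq C .
\end{equation}
In particular, $A_n(p) := (\phi,\hat s_n(\cdot,p))/4\pi$ is defined for every $p$, and $a_n := A_n(0)$ satisfies $|a_n| \leq C$. By (\ref{phi}) we have $\phi^2|y|^{1/2}\jr^{-2} \leq C\jx^{-7/2}$, so Cauchy--Schwarz and (\ref{apriori}) also give
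\begin{equation}
 \int \phi \, |y|^{1/4}|s_n| \, d^3x \, d^3y \leq C \Bigl( \int \jx^{-7/2} \, W \, d^3x \, d^3y \Bigr)^{1/2} \leq C .
\end{equation}
Since $|e^{-ip\cdot y}-1| \leq 2|p|^{1/4}|y|^{1/4}$, it follows that
\begin{equation}\label{s2}
 |A_n(p)-a_n| \leq C|p|^{1/4} .
\end{equation}

Now apply Theorem~\ref{th:1} to (\ref{fibre}). By (\ref{g}), (\ref{s1}) and (\ref{s2}), for almost every $|p| \leq 1$
\begin{equation}\label{dom}
 \|\hat\psi_n(\cdot,p) - a_n g_\kappa\| \leq C\kappa^{-1} + C|p|^{1/4}\kappa^{-3/2} \leq C|p|^{-5/4} .
\end{equation}
The right hand side does not depend on $n$ and is square integrable over the unit ball. For $0<k<1$ define $\Gamma_k \in L^2(\mathbb{R}^6)$ by
\begin{equation}\label{Gamma}
 \hat\Gamma_k(x,p) := \chi_{[0,1]}(|p|) \, g_{\sqrt{|p|^2+k^2}}(x) .
\end{equation}
Let $0<\sigma \leq 1$. We use (\ref{dom}) for $|p| \leq \sigma$, and estimate $\hat\psi_n$ and $a_n\hat\Gamma_{k_n}$ separately for $|p|>\sigma$. This gives
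\begin{equation}\label{key}
 \|\psi_n - a_n\Gamma_{k_n}\|^2 \leq C\sigma^{1/2} + 2\sigma^{-2}\|\nabla_y\psi_n\|^2 + C\sigma^{-3}|a_n|^2 .
\end{equation}
The choice $\sigma=1$ shows that $|a_n| \, \|\Gamma_{k_n}\|$ is bounded. But $\|\Gamma_k\| \to \infty$ as $k \to 0$, by (\ref{g}), so $a_n \to 0$. Letting first $n \to \infty$ and then $\sigma \to 0$ in (\ref{key}), we conclude from Lemma~\ref{lem:2} that $\|\psi_n-a_n\Gamma_{k_n}\| \to 0$.

It remains to compare explicit functions, which is done in Lemma~\ref{lem:3} below. Since $a_n \to 0$, that lemma gives $\|\psi_n-b_n\Sigma_n\| \to 0$ with $b_n := 2\sqrt 2 \, \pi|\ln k_n|^{1/2}a_n$. As $\|\psi_n\|=\|\Sigma_n\|=1$, we have $|b_n| \to 1$, and we take $\varphi_n := \arg b_n$. The same lemma gives $\|\Theta_n-\Sigma_n\| \to 0$.
\end{proof}

\begin{lemma}\label{lem:3}
The functions (\ref{Sigma}), (\ref{Theta}) and (\ref{Gamma}) satisfy
\begin{equation}
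 \fl \bigl\| \Gamma_{k_n} - 2\sqrt 2 \, \pi|\ln k_n|^{1/2}\Sigma_n \bigr\| \leq C , \qquad \|\Theta_n-\Sigma_n\| \leq C|\ln k_n|^{-1/2} .
\end{equation}
\end{lemma}

\begin{proof}
For $k \geq 0$ let
\begin{equation}\label{T}
 \fl T_k := \frac 1{|x||y|}\int_k^\infty e^{-t|x|}\sin(t|y|) \, dt = \frac{\bigl\{|x|\sin(k|y|)+|y|\cos(k|y|)\bigr\}e^{-k|x|}}{|x||y|\rho^2} .
\end{equation}
In particular, $T_0=|x|^{-1}\rho^{-2}$. For $0<k<1$ put $S_k := \chi_{[1,1/k]}(\rho)T_0$. We have to show that $\chi_{[1,\infty)}(\rho)T_k-S_k$ and $\Gamma_k-\sqrt{2/\pi} \, S_k$ are bounded in norm uniformly in $k$.

For $0<k \leq 1$ let $Z_k := T_k-\chi_{[0,1/k]}(\rho)T_0$. The two expressions in (\ref{T}) give, respectively,
\begin{equation}
 \fl |Z_1| \leq \frac 1{2|x|} \quad (\rho \leq 1) , \qquad |Z_1| \leq \frac{2(1+|x|)e^{-|x|}}{|x|(1+|y|^2)} \quad (\rho>1) .
\end{equation}
Hence $Z_1 \in L^2(\mathbb{R}^6)$. Moreover $Z_k(x,y)=k^3Z_1(kx,ky)$, so $\|Z_k\|=\|Z_1\|$. Therefore both
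\begin{equation}\label{TS}
 \fl \chi_{[1,\infty)}(\rho)T_k - S_k = \chi_{[1,\infty)}(\rho)Z_k \qquad \textrm{and} \qquad T_k-T_1-S_k = Z_k-Z_1
\end{equation}
are uniformly bounded in norm. The first of these is one of the two required bounds.

Integration in spherical coordinates shows that $\sqrt{2/\pi} \, (T_k-T_1)$ is the inverse Fourier transform of $\chi_{[k,1]}(|p|)g_{|p|}(x)$. We compare the latter function with $\hat\Gamma_k$. Differentiating (\ref{g}) gives $\|\partial_t g_t\|=Ct^{-5/2}$, and $0 \leq \sqrt{|p|^2+k^2}-|p| \leq k$. Consequently,
\begin{equation}
 \fl \bigl\|\Gamma_k-\sqrt{2/\pi} \, (T_k-T_1)\bigr\|^2 \leq \int_{|p|<k} \frac{2\pi}{k^3} \, d^3p + C\int_{|p| \geq k} \frac{k^2}{|p|^5} \, d^3p \leq C .
\end{equation}
Together with (\ref{TS}) this is the other bound.
\end{proof}

\begin{remark}
The absence of resonances in the pairs $\{1,3\}$ and $\{2,3\}$ enters only through (\ref{pairs}), where all three pair Hamiltonians control the same derivative $\nabla_y$. A second resonant pair would control only the derivative in its own spectator coordinate, and the proof of Lemma~\ref{lem:1} would break down. That is the situation in which the Efimov effect occurs \cite{yafaev,sobolev}.
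\end{remark}

\section{Physical Applications}\label{sec:4}

Equations (\ref{product}) and (\ref{tv}) describe the size of the system as well as its shape. In the state $\psi_n$, the joint distribution of $\ln\rho/|\ln k_n|$ and $(\theta,\hat x,\hat y)$ converges in total variation to the product of the uniform distribution on $[0,1]$ and $\mathcal{D}_\infty$. Thus the probability is shared equally among the logarithmic length scales between $1$ and $1/k_n$, and the shape is asymptotically independent of the scale. Every bounded function of the angles has a universal limiting mean. For example, the probability that $|x|<|y|$ tends to
\begin{equation}
 \frac 4\pi \int_{\pi/4}^{\pi/2} \sin^2\theta \, d\theta = \frac 12 + \frac 1\pi .
\end{equation}

This preference for a close resonant pair was related in \cite{g3} to the dineutron peak of halo nuclei. Gridnev and Bressanini \cite{gb} converted (\ref{dinf}) into distributions of the corner angles of the triangle and compared them with data and calculations for $^3$He$^4$He$_2$ and $^{22}$C. Norm convergence alone does not determine unbounded observables such as mean square radii, which have been studied by physical methods in \cite{hs,naidon}. Nor does it give the dependence of the energy on the coupling constant, which requires the further analysis of \cite{g4}.

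\end{document}
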